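\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vH}{\vec H}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\cg}{c_\gamma}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Local regularity and stable pinching for Chen's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen's flow is the fourth-order heat flow attached to Chen's biharmonic conjecture. Nearly round surfaces are known to shrink to round points under it. We develop a theory for large data, for surfaces in any codimension and without symmetry. We prove (1) a clearing-out theorem and a local regularity theorem of Brakke type, although no maximum principle is available; (2) that at the singular time the surfaces converge, and almost every point where the limit has density below two is regular; (3) that every isotopy class contains an open set of embedded surfaces which become singular before their area is exhausted; and (4) that an open set of uniformly convex surfaces in $\R^3$ does the same. In particular, the analogue of Huisken's theorem is false for Chen's flow.
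\end{abstract}

\maketitle

\section{Introduction}

Suppose $\Sigma$ is a closed, connected, oriented surface of genus at most $\gen$, and $f:\Sigma\to\R^N$, $N\ge3$, is a smooth immersion. Its mean curvature vector is $\vH=\Delta f$. Chen's conjecture, which concerns submanifolds of every dimension, asserts that $\Delta^2f=0$ forces $\vH=0$. For hypersurfaces it was settled recently; see \cite{FHY} and the work of Abraham cited there. The corresponding evolution equation
\begin{equation}\label{CF}\tag{CF}
\partial_tf=-\Delta^2f,\qquad f:\Sigma\times[0,T)\to\R^N,
\end{equation}
was introduced by Bernard, Wheeler and Wheeler \cite{BWW} and is called \emph{Chen's flow}. Throughout, $T$ is the maximal time of smooth existence, $M_t=f(\Sigma,t)$, and $\mu_t$ is the area measure of $M_t$, counted with multiplicity.

It is shown in \cite{BWW} that $T<\infty$, that curvature concentrates as $t\to T$, and that surfaces with small tracefree curvature shrink to round points. Fu, Hong and Tian \cite{FHT} obtained lifespan estimates in higher dimensions, and Cooper, Wheeler and Wheeler \cite{CWW} treated curves. The problem of understanding the singularities of general surfaces is raised in \cite{BWW}, and the first question is whether $T$ must be a time of extinction. The known results resemble those for mean curvature flow, under which every uniformly convex surface shrinks to a round point by Huisken's theorem \cite{Hu}. Our first result shows that here even convex surfaces can break down earlier, and that they do so stably.

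\begin{thm}\label{TMconvex}
For every sufficiently small $\delta>0$ the convex surface
\[
S_\delta=\{(x_1^2+x_2^2)^2+\delta x_3^6=1\}\subset\R^3
\]
has a $C^\infty$ neighbourhood in which every initial surface generates a Chen flow with
\[
\lim_{t\to T}\mu_t(\R^3)>0.
\]
In particular, there is a nonempty open set of uniformly convex surfaces whose flows become singular without shrinking to a point.
\end{thm}

\begin{rmk}
That higher-order flows need not preserve convexity is well known \cite{Bl}. The point of Theorem \ref{TMconvex} is that the loss is never repaired. On a slender tube around the $z$-axis, the fourth power of the radius approximately solves $w_t=-4-w_{zzzz}$. This equation turns the concave profile $-z^6$ into $-z^6+360tz^2$, which has a neck at $z=0$.
\end{rmk}

Thin necks produce singularities in every topological type and codimension.

\begin{thm}\label{TMneck}
Let $M\subset\R^N$ be a closed, connected, oriented embedded surface. Let $M^\eps$ be the isotopic surface obtained by joining $M$ to a round sphere $S$ with a straight tube of radius $\eps$, as described in Section \ref{Sglobal}. For all small $\eps$, every Chen flow starting in a suitable $C^\infty$ neighbourhood of $M^\eps$ satisfies
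\[
C^{-1}\eps^4\le T\le C\eps^4,
\]
and has bounded curvature outside the $C\eps$-neighbourhood of the tube. Here $C$ is independent of $\eps$. As $\eps\to0$, the area remaining at time $T$ tends to the area of $M\cup S$.
\end{thm}

\begin{rmk}
For mean curvature flow, dumbbells are shown to pinch by comparison with barriers \cite{Gr,An}. The closest fourth-order result known to us is Wheeler's construction \cite{Wh} of self-similar pinchoff for surface diffusion, which is stable modulo a finite-dimensional space. Our method produces no profile, but it gives stability under all small perturbations.
\end{rmk}

Both theorems rest on local estimates that replace the comparison principle. They are fourth-order counterparts of two theorems of Brakke \cite{Br}. Define the weighted area ratio
\[
m_R(x,t)=R^{-2}\int e^{-|y-x|/R}\,d\mu_t(y).
\]

\begin{thm}[Clearing out]\label{TMclear}
There are $\eps_1>0$ and $C<\infty$, depending only on $N$ and $\gen$, such that for every Chen flow and all $0\le s\le t\le s+R^4$ with $t<T$ the following hold.
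\begin{enumerate}
\item[(i)] $m_R(x,t)\le Cm_R(x,s)$.
\item[(ii)] Suppose $m=m_R(x,s)\le\eps_1$. If $t\ge s+Cm^2R^4$, or if $M_s\cap B_R(x)=\emptyset$, then $M_t\cap B_{R/2}(x)=\emptyset$.
\end{enumerate}
\end{thm}

Local control of area is asked for in \cite[Section 4]{BWW}. Part (i) supplies it for surfaces, on the natural time scale and with no hypothesis on curvature.

Let $\Pi$ be the unit tangent $2$-vector of $f$. For an oriented plane $P$, regarded as a unit $2$-vector, the \emph{tilt} is $e_P=1-\IP{\Pi}{P}=\frac12|\Pi-P|^2$.

\begin{thm}[Local regularity]\label{TMreg}
Given $\Theta,\sigma>0$ there are $\eps_2,c_2\in(0,1)$, depending also on $N$ and $\gen$, with the following property. Suppose that for some oriented plane $P$
\begin{equation}\label{EQflat}
m_R(x_0,s)\le\Theta,\qquad \mu_s(B_R(x_0))\le\tfrac43\pi R^2,\qquad \int_{B_R(x_0)}e_P\,d\mu_s\le\eps_2R^2.
\end{equation}
Then $|A|\le\sigma(t-s)^{-1/4}$ in $B_{R/8}(x_0)$ at every time $t<T$ with $\frac12c_2R^4\le t-s\le c_2R^4$.
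\end{thm}

The lifespan theorem of \cite{BWW} requires small curvature in every ball of a given radius. Theorem \ref{TMreg} requires flatness in one ball at one time. In particular, it prevents curvature concentration from travelling into a region where the surface is a single smooth sheet (Corollary \ref{CYpseudo}).

Our last result applies to all initial data. Let $\Sing$ be the set of points of $\R^N$ having no neighbourhood in which $|A|$ stays bounded as $t\to T$.

\begin{thm}\label{TMpartial}
For every Chen flow, as $t\to T$ the measures $\mu_t$ converge weakly to a measure $\mu_T$, and the sets $M_t$ converge in the Hausdorff distance to a compact set $M_T$. The convergence is smooth outside the compact set $\Sing\subset M_T$, and
\[
\liminf_{r\to0}\frac{\mu_T(B_r(x))}{\pi r^2}\ge2\qquad\text{for $\SH^2$-almost every }x\in\Sing.
\]
\end{thm}

\begin{rmk}
We do not classify blowups, and we do not exclude points of density two or more. In Theorem \ref{TMconvex} we do not decide whether the first singularity occurs at the neck or elsewhere. The dimension is restricted to two because we use the Gauss--Bonnet theorem. We make no claim about Chen's conjecture itself.
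\end{rmk}

The paper is organised as follows. Section 2 fixes notation and records the results we quote. Section 3 contains the local inequalities for area and tilt, and the proof of Theorem \ref{TMclear}. Section 4 proves Theorem \ref{TMreg}. Section 5 proves Theorems \ref{TMpartial}, \ref{TMneck} and \ref{TMconvex}. One longer argument, on the evolution of $S_\delta$, is given in the Appendix.

\section{Notation and the normal flow}

An integral over a set $B\subset\R^N$, or a pointwise bound in $B$, always refers to $f^{-1}(B)$. Constants $C,c>0$ depend only on $N$ and $\gen$ unless we say otherwise. We write $A$ for the second fundamental form, $\nabla_{(k)}A$ for its covariant derivatives, and $D$ for Euclidean derivatives. The flow is invariant under the scaling $(x,t)\mapsto(rx,r^4t)$, and the corresponding cylinders are
\[
Q_r(x,t)=B_r(x)\times(t-r^4,t).
\]

We denote by $d\vH$ the full differential of the map $\vH:\Sigma\to\R^N$. Since $\IP{d\vH}{df}=-|\vH|^2$ and $|df|^2=2$,
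\begin{equation}\label{EQH4}
|\vH|^4\le2|d\vH|^2.
\end{equation}
Also $|d\Pi|\le C|A|$. Cutoff functions are smooth functions $\gamma$ on $\R^N$ with
\begin{equation}\label{EQgamma}\tag{$\gamma$}
0\le\gamma\le1,\qquad|D\gamma|\le\cg,\qquad|D^2\gamma|\le\cg^2.
\end{equation}

We use the following three known results.

\begin{lem}[Simon \cite{Si93}]\label{LMsimon}
For a closed immersed surface and $0<r\le R$,
\[
r^{-2}\mu(B_r(x))\le C\Big(R^{-2}\mu(B_R(x))+\int_{B_R(x)}|\vH|^2d\mu\Big).
\]
If $x$ lies on the surface, the left-hand side may be replaced by $1$.
\end{lem}

\begin{lem}[Allard \cite{Al}; see \cite{Si83}]\label{LMallard}
Let $M_j$ be closed immersed surfaces with $\int_U|\vH|^4d\mu_j$ bounded, where $U$ is open. Suppose $\mu_j\to\mu$ in $U$, where $\mu$ is zero or the area measure of one plane. Then on compact subsets of $U$, for large $j$, $M_j$ is empty in the first case, and is a single graph converging to the plane in $C^1$ in the second.
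\end{lem}

\begin{lem}[\cite{KS01,KS02}, \cite{BWW}]\label{LMKS}
There is $\eps_0(N)>0$ with the following property. Suppose $\int_{B_{2\rho}(x)}|A|^2d\mu_t\le\eps_0$ for $t\in[s,s_1]$, where $s_1\le s+\rho^4$ and $s_1<T$. Then in $B_\rho(x)$, at these times,
\[
|\nabla_{(k)}A|\le C_k(t-s)^{-(k+1)/4}.
\]
If also $\int_{B_{2\rho}(x)}|\nabla_{(j)}A|^2d\mu_s\le a\rho^{-2j}$ for $j\le k+3$, then $|\nabla_{(k)}A|\le C(k,a)\rho^{-k-1}$ there.
\end{lem}

Lemma \ref{LMKS} consists of the local estimates of Kuwert and Sch\"atzle, which are carried over to Chen's flow in \cite[Sections 4 and 5]{BWW}. For surfaces the constants do not involve the total area.

\subsection{The normal flow}
After reparametrisation, \eqref{CF} becomes
\[
\partial_tf=V=-(\Delta\vH)^\perp,
\]
and we use this form from now on. Bounds $|\nabla_{(k)}A|\le C\rho^{-k-1}$ for $k\le4$ then give
\begin{equation}\label{EQspeed}
|\partial_tf|\le C\rho^{-3},\qquad|\partial_t\Pi|\le C\rho^{-4},\qquad\big|\partial_t|A|\big|\le C\rho^{-5}.
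\end{equation}
For every normal field $Y$ we have $\int\IP VY\,d\mu=\int\IP{d\vH}{dY}\,d\mu$. Hence, for a function $\eta$ and a $2$-form $\omega$ on $\R^N$, the first variation formula and Cartan's formula give
\begin{align}
\frac d{dt}\int\eta\,d\mu&=\int\IP{d\vH}{d(D\eta^\perp-\eta\vH)}\,d\mu,\label{EQeta}\\
\frac d{dt}\int_\Sigma f^*\omega&=\int\IP{d\vH}{dZ_\omega}\,d\mu.\label{EQomega}
\end{align}
Here $Z_\omega$ is the normal field defined by $\IP{Z_\omega}v=d\omega(v\wedge\Pi)$. Taking $\eta=1$ shows that
\begin{equation}\label{EQtotal}
\int_0^T\!\!\int|d\vH|^2d\mu\,dt\le\mu_0(\R^N).
\end{equation}

\section{Evolution equations and clearing out}

Differentiating $D\eta^\perp$ in \eqref{EQeta} produces the full second fundamental form, which \eqref{EQtotal} does not control. We remove it with a weighted version of Ilmanen's local Gauss--Bonnet estimate \cite{Il}.

\begin{lem}\label{LMGB}
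For $\gamma$ as in \eqref{EQgamma},
\begin{equation}\label{EQGB}
\int\gamma^6|A|^2d\mu\le C\int\big(\gamma^6|\vH|^2+\cg^2\gamma^4\big)d\mu.
\end{equation}
Consequently, for every $\kappa>0$,
\begin{equation}\label{EQGB2}
\cg^2\int\gamma^6|A|^2d\mu\le\kappa\int\gamma^8|d\vH|^2d\mu+C_\kappa\cg^4\int\gamma^4d\mu.
\end{equation}
\end{lem}

\begin{proof}
Put $\psi=\gamma^6\circ f$. For a regular value $u$, the subsurface $\{\psi\ge u\}$ has Euler characteristic at least $-2\gen-b$, where $b$ is its number of boundary curves. Let $k$ be the curvature of these curves in $\R^N$. Fenchel's theorem gives $2\pi b\le\int_{\{\psi=u\}}|k|$. By the Gauss--Bonnet theorem, the Gauss curvature $K$ therefore satisfies
\[
-\int_{\{\psi\ge u\}}K\,d\mu\le4\pi\gen+2\int_{\{\psi=u\}}|k|,\qquad\text{where}\quad|k|\le|A|+\frac{|\nabla_{(2)}\psi|}{|\nabla\psi|}.
\]
Integrate over $0<u<\max\psi$ and use the coarea formula. Since $|\nabla_{(2)}\psi|\le C(\cg^2\gamma^4+\cg\gamma^5|A|)$ and $|A|^2=|\vH|^2-2K$, we obtain
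\[
\int\gamma^6|A|^2d\mu\le\int\gamma^6|\vH|^2d\mu+8\pi\gen\max\psi+C\int\big(\cg\gamma^5|A|+\cg^2\gamma^4\big)d\mu.
\]
Let $x$ be a point of the surface at which $\psi$ is largest. On the ball of radius $\gamma(x)/(2\cg)$ about $x$ we have $\gamma\ge\gamma(x)/2$. Lemma \ref{LMsimon} on this ball bounds $\max\psi$ by the right-hand side of \eqref{EQGB}. Absorbing the term linear in $|A|$ proves \eqref{EQGB}. Young's inequality and \eqref{EQH4} then give \eqref{EQGB2}.
\end{proof}

\begin{lem}\label{LMevo}
Along Chen's flow, for $\gamma$ as in \eqref{EQgamma} and any oriented plane $P$,
\begin{align}
\Big|\frac d{dt}\int\gamma^8d\mu+\int\gamma^8|d\vH|^2d\mu\Big|&\le\frac12\int\gamma^8|d\vH|^2d\mu+C\cg^4\int\gamma^4d\mu,\label{EQarea}\\
\frac d{dt}\int\gamma^8e_P\,d\mu+\frac34\int\gamma^8|d\vH|^2d\mu&\le C\int\big(\cg^4\gamma^4e_P+\cg^2\gamma^6|A|^2\big)d\mu,\label{EQtilt}\\
\frac d{dt}\int\gamma^8e_P\,d\mu+\frac12\int\gamma^8|d\vH|^2d\mu&\le C\cg^4\int\gamma^4d\mu.\label{EQtilt2}
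\end{align}
\end{lem}

\begin{proof}
Take $\eta=\gamma^8$ in \eqref{EQeta}. Then
\[
\big|d(D\eta^\perp-\eta\vH)+\eta\,d\vH\big|\le C(\cg^2\gamma^6+\cg\gamma^7|A|),
\]
so \eqref{EQarea} follows from Young's inequality and \eqref{EQGB2}.

Next subtract \eqref{EQomega}, with $\omega=\eta\IP{P}{\cdot\,}$, from \eqref{EQeta}. This gives
\[
\frac d{dt}\int\eta e_P\,d\mu=\int\IP{d\vH}{d(Y-\eta\vH)}\,d\mu,\qquad\IP Yv=\IP{D\eta\wedge(\Pi-P)}{v\wedge\Pi}.
\]
Since $|dY|\le C(\cg^2\gamma^6e_P^{1/2}+\cg\gamma^7|A|)$, Young's inequality gives \eqref{EQtilt}. Combining \eqref{EQtilt} with \eqref{EQGB2} and $e_P\le2$ gives \eqref{EQtilt2}.
\end{proof}

We also need to know that the surface moves little when the dissipation is small.

\begin{lem}\label{LMslow}
Let $U\Subset U'$ be balls, suppose $\mu_t(U')\le\Theta$, and put $\SD=\int_{U'}|d\vH|^2d\mu_t$. For $\eta$ and $\omega$ smooth with compact support in $U$,
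\[
\int_U|A|^2d\mu\le C(1+\SD^{1/2}),\qquad\Big|\frac d{dt}\int\eta\,d\mu\Big|\le C_\eta(\SD^{1/2}+\SD),\qquad\Big|\frac d{dt}\int f^*\omega\Big|\le C_\omega(\SD^{1/2}+\SD^{3/4}).
\]
The constants depend also on $U$, $U'$ and $\Theta$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{EQGB}, H\"older's inequality and \eqref{EQH4}. Insert it into \eqref{EQeta} and \eqref{EQomega} to obtain the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMclear}]
We may assume $R=1$, $s=0$ and $x=0$.

(i) Fix a cutoff $\gamma$ equal to $1$ on $B_1$ and supported in $B_2$. Apply \eqref{EQarea} to $\gamma(\cdot-a)$, multiply by $e^{-|a|}$, and integrate over $a\in\R^N$. The convolutions of $\gamma^8$ and of $\gamma^4$ with $e^{-|\cdot|}$ are both comparable to $e^{-|\cdot|}$. Gr\"onwall's inequality now gives (i).

(ii) We use an iteration of De Giorgi type; compare Bernis' proof of finite propagation speed for thin films \cite{Be}. Fix $t_1\le1$ with $t_1<T$. By (i), $\mu_t(B_1)\le E_0:=Cm$ on $[0,t_1]$. Put $r_k=\frac12+2^{-k-1}$ and $E_k=16^{-k}E_0$. We construct times $0=s_0\le s_1\le\dots$ such that
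\begin{equation}\label{EQiter}
\mu_t(B_{r_k})\le E_k\qquad\text{for }s_k\le t\le t_1.
\end{equation}

Assume \eqref{EQiter} for some $k$, and let $r_{k+1}<r'<r''<r_k$ be equally spaced. Let $I$ be the set of $t\in[s_k,t_1]$ at which $M_t$ meets $B_{r'}$. Since $4^kE_k\le C\eps_1$ is small, Lemma \ref{LMsimon} gives $\int_{B_{r''}}|\vH|^2d\mu_t\ge c$ for $t\in I$. By H\"older's inequality and \eqref{EQH4},
\[
\int_{B_{r''}}|d\vH|^2d\mu_t\ge c/E_k\qquad\text{for }t\in I.
\]
On the other hand, \eqref{EQarea}, with a cutoff between $B_{r''}$ and $B_{r_k}$, bounds the integral of the left-hand side over $[s_k,t_1]$ by $C16^kE_k$. Thus $|I|\le\ell_k:=C16^kE_k^2$.

Set $s_{k+1}=s_k+2\ell_k$. If $s_{k+1}>t_1$ there is nothing to prove. Otherwise $[s_k,s_{k+1}]$ contains a time outside $I$. Integrate \eqref{EQarea} from that time, with a cutoff between $B_{r_{k+1}}$ and $B_{r'}$. Its last term vanishes at times outside $I$. So for $s_{k+1}\le t\le t_1$,
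\[
\mu_t(B_{r_{k+1}})\le C16^k|I|E_k\le CE_0^2E_k\le E_{k+1},
\]
provided $\eps_1$ is small. This completes the induction.

Since $\sum\ell_k\le CE_0^2$, we get $\mu_{t_1}(B_{1/2})=0$ whenever $t_1\ge Cm^2$. If $M_0\cap B_1=\emptyset$, then $0\notin I$ at every step, and we may take all $s_k=0$.
\end{proof}

\section{Integral estimates with small tilt}

The proof of Theorem \ref{TMreg} is a blowup argument, in the tradition of De Giorgi and Allard and, for mean curvature flow, of \cite{Br,KT}. We need a graphical description only at times of bounded dissipation. The remaining times are controlled by Lemma \ref{LMslow}.

We take $P=\R^2\times\{0\}$, write $x=(x',x'')\in\R^2\times\R^{N-2}$, and let $\BD_r$ denote discs in $\R^2$. On a graph $x''=u(x')$ we have $g^{kl}u_{kl}=\vH''-Du\cdot\vH'$. If $\vn{Du}_\infty$ is small, this identity and its derivative give
\[
|\Delta u|\le C\big(|\vH|+|Du|^2|D^2u|\big),\qquad|\Delta Du|\le C\big(|d\vH|+|D^2u|^2+|Du|^2|D^3u|\big).
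\]
For a cutoff $\chi$ on $\R^2$, integration by parts gives
\[
\int\chi^4|D^2u|^4\le C\vn{Du}_\infty^2\int\big(\chi^4|D^3u|^2+|D\chi|^2|D^2u|^2\big).
\]
After absorbing small terms we obtain, for discs $\BD\Subset\BD'$ and with $C$ depending on the discs,
\begin{equation}\label{EQgraph}
\begin{aligned}
\vn{D^2u}_{L^2(\BD)}&\le C\big(\vn{\vH}_{L^2(\BD')}+\vn{Du}_{L^2(\BD')}\big),\\
\vn{D^3u}_{L^2(\BD)}&\le C\big(\vn{d\vH}_{L^2(\BD')}+\vn{D^2u}_{L^2(\BD')}\big).
\end{aligned}
\end{equation}

\begin{lem}\label{LMplanes}
Let $M_j$ be closed oriented immersed surfaces with $\mu_j(B_1)$ bounded and $\int_{B_\rho}e_P\,d\mu_j\to0$ for every $\rho<1$. Then along a subsequence $\mu_j\to\mu$ in $B_1$, and the associated currents converge to $P\mu$. The measure $\mu$ is a locally finite sum of area measures of planes parallel to $P$. If $\mu_j(B_1)\le\frac43\pi$, then in $B_{1/2}$ it is zero or a single plane of multiplicity one.
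\end{lem}

\begin{proof}
By the Federer--Fleming compactness theorem \cite{Si83}, a subsequence of the currents converges to an integer rectifiable current without boundary in $B_1$. Since $\Pi\to P$ in $L^2_{\rm loc}$, this current is $P\mu$, where $\mu=\lim\mu_j$. The vanishing of its boundary says that $\mu$ is invariant under translations along $P$. Being integer rectifiable, $\mu$ is then a sum of planes. Finally, a plane meeting $B_{1/2}$ has area greater than $\frac34\pi$ in $B_1$.
\end{proof}

\begin{lem}\label{LMflat}
Let $f_j$ be Chen flows on time intervals $J_j$ of length at most $1$. Suppose that $\mu_{j,t}(B_1)\le\Theta$ for all $t\in J_j$, that $\mu_{j,t}(B_1)\le\frac43\pi$ for at least one $t\in J_j$, and that for every $\rho<1$
\[
\sup_{J_j}\int_{B_\rho}e_P\,d\mu_{j,t}+\int_{J_j}\int_{B_\rho}|d\vH|^2d\mu_{j,t}\,dt\to0.
\]
Put $\SD_j(t)=\int_{B_{3/4}}|d\vH|^2d\mu_{j,t}$. Then along a subsequence there is a measure $\mu$, zero or the area measure of a plane parallel to $P$, such that:
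\begin{enumerate}
\item[(i)] $\mu_{j,t}\to\mu$ in $B_{1/2}$, uniformly in $t\in J_j$;
\item[(ii)] for each $K$, the conclusion of Lemma \ref{LMallard} holds in $B_{1/2}$, uniformly over the times with $\SD_j(t)\le K$;
\item[(iii)] $\int_{J_j}\int_{B_{1/4}}|A|^2d\mu_{j,t}\,dt\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{LMplanes}, applied at times where the area is at most $\frac43\pi$, provides $\mu$. By Lemma \ref{LMslow} and H\"older's inequality, the oscillation of $\int f_j^*\omega$ over $J_j$ tends to zero for each $\omega$ supported in $B_{1/2}$. So along any other sequence of times the currents have the same limit in $B_{1/2}$. By Lemma \ref{LMplanes}, so do the measures. This proves (i), and (ii) follows from \eqref{EQH4} and Lemma \ref{LMallard}.

At times with $\SD_j\le1$, part (ii) and \eqref{EQgraph} give $\int_{B_{1/4}}|A|^2\le C\big(\SD_j^{1/2}+\int_{B_{1/2}}e_P\big)$. At the other times Lemma \ref{LMslow} gives $\int_{B_{1/4}}|A|^2\le C\SD_j^{1/2}$. Integrating in time proves (iii).
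\end{proof}

Define the \emph{excess} of a cylinder by
\[
\SE(Q_r)=\min_P\iint_{Q_r}\big(r^{-6}e_P+r^{-4}|A|^2\big)d\mu\,dt.
\]
We call $Q_r(x,t)$ \emph{$\eps$-flat} if $\SE(Q_r(x,t))\le\eps$ and $\mu_{t'}(B_r(x))\le\frac43\pi r^2$ for all $t'\in(t-r^4,t)$.

\begin{prop}\label{PRdecay}
There are $\theta\in(0,\frac1{20})$ and $\eps_3>0$ such that, for $0<\eps\le\eps_3$, if $Q_r(x,t)$ is $\eps$-flat then so is $Q_{\theta r}(x,t)$.
\end{prop}

\begin{proof}
We fix $\theta$ at the end; no constant $C$ below depends on it. If no $\eps_3$ exists, there are flows $f_j$ and numbers $\eps_j\to0$ such that $Q_1=Q_1(0,0)$ is $\eps_j$-flat, with minimising plane $P$, while $Q_\theta$ is not. Put $J=(-\frac12,0)$. Integrating \eqref{EQtilt} from a suitable time in $(-1,-\frac12)$ gives
\begin{equation}\label{EQcacc}
\sup_J\int_{B_\rho}e_P\,d\mu+\int_J\int_{B_\rho}|d\vH|^2d\mu\,dt\le C_\rho\eps_j\qquad\text{for }\rho<1.
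\end{equation}
So Lemma \ref{LMflat} applies. Its part (i) gives the required area bound in $Q_\theta$ for large $j$. It remains to estimate the excess.

\emph{Step 1: bad times.} Put $K=\theta^{-16}$. Call $t\in J$ \emph{good} if $\SD_j(t)\le K$, and \emph{bad} otherwise. The bad times have measure $O(\eps_j)$. For any plane $P'$, Lemma \ref{LMslow} and \eqref{EQcacc} give
\[
\int_{\rm bad}\int_{B_{1/2}}\big(e_{P'}+|A|^2\big)d\mu\,dt\le C\int_{\rm bad}\SD_j^{1/2}dt\le CK^{-1/2}\eps_j.
\]
Hence the bad times contribute at most $C\theta^2\eps_j$ to $\SE(Q_\theta)$. If the support of $\mu$ misses $\overline{B_\theta}$, the good times contribute nothing for large $j$, by Lemma \ref{LMflat}(ii). So suppose that $\mu$ is a plane meeting $\overline{B_\theta}$.

\emph{Step 2: good times.} At good times the surface in $\BD_{1/4}\times\{|x''|<\frac14\}$ is the graph of a function $u_j(\cdot,t)$, with $|u_j|<\frac1{10}$ and $Du_j\to0$ uniformly. Let $U_j=\eps_j^{-1/2}Du_j$ at good times, and $U_j=0$ at bad times. By \eqref{EQcacc}, \eqref{EQgraph} and the bound on the excess, $U_j$ is bounded by $C$ in both $L^\infty(J;L^2(\BD_{1/5}))$ and $L^2(J;H^2(\BD_{1/5}))$. Let $U$ be a weak limit.

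Take $\varphi\in C_c^\infty(\BD_{1/5})$, and a cutoff $\zeta(x'')$ equal to $1$ for $|x''|\le\frac18$ and supported in $|x''|<\frac14$. For $i\in\{1,2\}$ and a vertical coordinate $x^\alpha$, put
\[
\psi=-\partial_i\varphi,\qquad\omega=\psi(x')\zeta(x'')x^\alpha\,dx^1\wedge dx^2,\qquad G_j(t)=\eps_j^{-1/2}\int f_j^*\omega.
\]
At good times $G_j=\int\varphi\,U^\alpha_{j,i}\,dx'$. At those times $Z_\omega=\psi Z_0(Du_j)$, where $Z_0$ is smooth and $Z_0(0)$ is the $\alpha$-th unit vector. Moreover $\vH^\alpha=\Delta u_j^\alpha+O(|Du_j||D^2u_j|)$. So \eqref{EQomega} and integration by parts give
\[
G_j'=-\int\Delta^2\varphi\;U_{j,i}^\alpha\,dx'+O\Big(\eps_j^{-1/2}\int_{\BD_{1/5}}\big(|d\vH|+|D^2u_j|\big)\big(|Du_j|+|D^2u_j|\big)dx'\Big).
\]
The time integral of the error is $O(\eps_j^{1/2})$. At bad times Lemma \ref{LMslow} gives $|G_j'|\le C_\omega\eps_j^{-1/2}\SD_j$, whose integral is also $O(\eps_j^{1/2})$. Therefore, uniformly in $t,t'\in J$,
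\[
G_j(t)-G_j(t')=-\int_{t'}^t\!\int\Delta^2\varphi\;U_{j,i}^\alpha\,dx'\,dt''+o(1).
\]
By the Arzel\`a--Ascoli theorem, $\int\varphi U_j\to\int\varphi U$ in $L^2(J)$, and $U$ solves $U_t+\Delta^2U=0$.

The embedding $H^2\subset H^1$ is compact. So for every $\kappa>0$ there are finitely many test functions $\varphi_l$ such that $\vn W_{H^1}\le\kappa\vn W_{H^2}+\sum_l|\int\varphi_lW|$ for all $W\in H^2(\BD_{1/5})$. It follows that $U_j\to U$ strongly in $L^2(J;H^1(\BD_{1/5}))$.

\emph{Step 3: the new plane.} Interior estimates for the biharmonic heat equation give $|DU|+|U_t|\le C$ on $\BD_{1/10}\times(-\frac14,0)$. Let $P_j$ be the graph of the linear map $\eps_j^{1/2}U(0,0)$. Measured with respect to $P_j$, the good times contribute to $\SE(Q_\theta)$ at most
\[
C\eps_j\int_{-\theta^4}^0\int_{\BD_\theta}\big(\theta^{-6}|U_j-U(0,0)|^2+\theta^{-4}|DU_j|^2\big)dx'\,dt\le\big(C\theta^2+o(1)\big)\eps_j.
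\]
In all cases $\SE(Q_\theta)\le(C\theta^2+o(1))\eps_j$. Choosing $\theta$ with $C\theta^2<\frac12$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMreg}]
Assume $R=1$, $s=0$, $x_0=0$ and $\sigma\le1$.

\emph{Step 1.} We claim that for each $\eps\in(0,\eps_3]$ there are $r\in(0,\frac18)$ and $\eps_2>0$ such that \eqref{EQflat} implies
\begin{equation}\label{EQstart}
Q_{r/4}(x,t)\text{ is $\eps$-flat whenever }|x|\le\tfrac14,\quad\tfrac14r^4\le t\le r^4,\quad t<T.
\end{equation}
Given $r$, Lemma \ref{LMplanes} allows us to choose $\eps_2\le r^4$ so small that
\[
\mu_0(B_\rho(x))\le\tfrac43\pi\rho^2\qquad\text{for }|x|\le\tfrac14,\quad r\le\rho\le\tfrac18.
\]
Then $m_r(x,0)\le C+C\Theta r^{-2}e^{-1/(16r)}$. For small $r$, Theorem \ref{TMclear}(i) therefore gives $\mu_t(B_r(x))\le Cr^2$ for $t\le r^4$. It also gives $\mu_t(B_1)\le C\Theta$. So by \eqref{EQtilt2},
\[
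\int_{B_{1/2}}e_P\,d\mu_t+\int_0^t\!\int_{B_{1/2}}|d\vH|^2d\mu\,dt'\le C(1+\Theta)r^4\qquad\text{for }t\le r^4.
\]
After dilation by $1/r$ about $x$, the left-hand side is $O(r^2)$. If \eqref{EQstart} failed along a sequence $r\to0$, the dilated flows would thus satisfy the hypotheses of Lemma \ref{LMflat} and contradict its parts (i) and (iii). This proves the claim.

Iterating Proposition \ref{PRdecay}, we find for all $(x,t)$ as in \eqref{EQstart} and all $\rho\le r/4$ that
\begin{equation}\label{EQall}
\sup_{t-\rho^4\le t'\le t}\mu_{t'}(B_\rho(x))\le C\rho^2,\qquad\iint_{Q_\rho(x,t)}|A|^2d\mu\,dt'\le C\eps\rho^4.
\end{equation}

\emph{Step 2.} Let $d(x,t)=\min\{\frac14-|x|,(t-\frac14r^4)^{1/4}\}$. Fix $t_1\le r^4$ with $t_1<T$. Suppose that the maximum of $d|A|$ over $\overline{B_{1/4}}\times[\frac14r^4,t_1]$ exceeds $\sigma/2$. Let it be attained at $(p,t)$, and put $x=f(p,t)$, $b=|A|(p,t)$ and $\rho=\kappa\sigma/b$, where $\kappa>0$ is small.

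Then $\rho\le2\kappa d(x,t)$, so $|A|\le2b$ in $Q_{2\rho}(x,t)$. By \eqref{EQall}, $\int_{B_{2\rho}(x)}|A|^2\le C\kappa^2$ at the times of this cylinder. Fix $\kappa$ so that this is at most $\eps_0$. Lemma \ref{LMKS} now gives $|\nabla_{(k)}A|\le C_k\rho^{-k-1}$ in $B_\rho(x)\times[t-\frac12\rho^4,t]$. By \eqref{EQspeed}, there is $c(\sigma)>0$ such that $|A|\ge b/2$ on the intrinsic disc of radius $c(\sigma)\rho$ about $p$, at all times in $[t-c(\sigma)\rho^4,t]$. Hence
\[
\iint_{Q_{2\rho}(x,t)}|A|^2d\mu\,dt'\ge c'(\sigma)\rho^4.
\]
This contradicts \eqref{EQall} if $\eps$ was chosen small in terms of $\sigma$.

Thus $d|A|\le\sigma/2$. On $B_{1/8}\times[\frac12r^4,r^4]$ we have $d\ge r/2$, so the theorem holds with $c_2=r^4$.
\end{proof}

Say that $M_s$ is \emph{$a$-regular in $B_R(x)$} if
\begin{itemize}
\item $m_R(x,s)\le a$;
\item $|\nabla_{(k)}A|\le aR^{-k-1}$ in $B_R(x)$ at time $s$, for $k\le23$;
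\item $\mu_s(B_r(y))\le\frac43\pi r^2$ for every ball $B_r(y)\subset B_R(x)$.
\end{itemize}
The surface is allowed to miss the ball. The number $23$ is chosen for use in the Appendix.

\begin{cor}[Pseudolocality]\label{CYpseudo}
If $M_s$ is $a$-regular in $B_R(x)$, then in $B_{R/2}(x)$, for $s\le t\le s+cR^4$ and $t<T$,
\[
|\nabla_{(k)}A|\le CR^{-k-1}\quad(k\le20),\qquad|\nabla_{(k)}A|\le C_k(t-s)^{-(k+1)/4}\quad(k\ge0).
\]
The constants $c$, $C$ and $C_k$ depend also on $a$.
\end{cor}

\begin{proof}
Assume $R=1$, $s=0$ and $x=0$, and let constants depend on $a$. For $y\in B_{7/8}$ and $r\le1$ we have $m_r(y,0)\le C$. Hence
\begin{equation}\label{EQratio}
\mu_t(B_r(y))\le Cr^2\qquad\text{for }t^{1/4}\le r\le1.
\end{equation}
By the curvature bound, each point of $M_0$ near $y$ is the centre of a nearly flat disc of definite radius. The area bound leaves room for only one such sheet. So for small $r$ there is a plane $P$ with $\int_{B_r(y)}e_P\,d\mu_0\le Cr^4$. Applying Theorem \ref{TMreg} at all small scales $r$, we obtain for any given $\sigma>0$
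\[
|A|\le\sigma t^{-1/4}\qquad\text{in }B_{7/8},\quad0<t\le c(\sigma).
\]

We improve this by point selection, as in \cite{Ch}. Let $d(y)=\frac78-|y|$. Let $(p,t)$ maximise $d|A|$ over $\overline{B_{7/8}}\times[0,t_1]$, where $t_1\le c(\sigma)$ and $t_1<T$. Suppose the maximum is at least $1$. Put $y=f(p,t)$, $b=|A|(p,t)$ and $\rho=\kappa/b$.

For small $\kappa$ we have $|A|\le2b$ in $B_{2\rho}(y)$ up to time $t$, and $t\le(\sigma/\kappa)^4\rho^4$. If $\sigma\le\kappa$, then \eqref{EQratio} gives $\int_{B_{2\rho}(y)}|A|^2\le C\kappa^2$ on $[0,t]$. Fix $\kappa$ so that this is at most $\eps_0$. The second part of Lemma \ref{LMKS} then yields \eqref{EQspeed} in $B_\rho(y)\times[0,t]$, with constants independent of $\sigma$. If $\sigma$ is small, the point $f(p,\cdot)$ therefore stays in this ball back to time $0$, and $|A|(p,0)\ge b/2$. Hence $b\le2a$.

It follows that $|A|\le C$ in $B_{3/4}$. After decreasing $c$, the conclusions follow from \eqref{EQratio} and Lemma \ref{LMKS}, applied on balls of a fixed small radius.
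\end{proof}

\section{Global analysis of singularities}\label{Sglobal}

\begin{proof}[Proof of Theorem \ref{TMpartial}]
\emph{Step 1: convergence.} By \eqref{EQarea}, $\int\gamma^8d\mu_t-C_\gamma t$ is nonincreasing for each cutoff $\gamma$. So $\mu_t$ converges.

Theorem \ref{TMclear}(ii), with $R=(t-s)^{1/4}$, shows that $M_t$ lies within distance $h(t-s)$ of $M_s$, where
\[
h(u)=u^{1/4}\max\Big\{1,\log\frac{\mu_0(\R^N)}{\eps_1u^{1/2}}\Big\}.
\]
So the sets $M_t$ stay bounded, and $\operatorname{dist}(x,M_t)\ge\operatorname{dist}(x,M_s)-h(t-s)$. Letting $t\to T$ and then $s\to T$ shows that $\operatorname{dist}(x,M_t)$ has a limit for every $x$. This gives Hausdorff convergence.

Near a point outside $\Sing$, the area ratios are bounded by Lemma \ref{LMsimon}. Lemma \ref{LMKS} then bounds all derivatives of curvature, so the convergence is smooth there.

\emph{Step 2: area ratios.} By \eqref{EQtotal}, the total mass of the measure $B\mapsto\int_s^T\!\int_B|d\vH|^2d\mu\,dt$ tends to zero as $s\to T$. As in \cite{CKN}, the density theorem for Hausdorff measure \cite{Si83} then shows that $\SH^2$-almost every $x$ satisfies
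\[
\lim_{r\to0}r^{-2}\iint_{Q_r(x,T)}|d\vH|^2d\mu\,dt=0,\qquad\limsup_{r\to0}r^{-2}\mu_T(B_r(x))<\infty.
\]
Fix such a point at which the lower density of $\mu_T$ is less than $2$. We show that $x\notin\Sing$.

Let $F(r)=r^{-2}\sup_{T-r^4\le t<T}\mu_t(B_r(x))$, and let $L\ge2$. Use \eqref{EQarea} backwards from time $T$, with a cutoff between $B_r(x)$ and $B_{Lr}(x)$. For small $r$ this gives
\[
F(r)\le C_xL^2+CL^{-2}F(Lr).
\]
Choosing $L$ with $CL^{-2}\le\frac12$ and iterating shows that $F$ is bounded.

\emph{Step 3: blowup.} For $r_j\to0$, consider the flows $f_j=r_j^{-1}(f(\cdot,T+r_j^4t)-x)$ on $-1\le t<0$. They satisfy $\mu_{j,t}(B_L)\le C_xL^2$ for $L\ge1$. In particular $m_1(0,t)\le\Theta$ for some $\Theta$ depending on $x$. Let $c_2$ be given by Theorem \ref{TMreg} for this $\Theta$ and $\sigma=1$.

The dissipation of $f_j$ on each $B_L\times[-1,0)$ tends to zero. So we can choose $s_j\in[-c_2,-\frac34c_2]$ with $\int_{B_L}|d\vH|^2d\mu_{j,s_j}\to0$ for every $L$. Suppose that the corresponding dilations of $\mu_T$ converge to a measure $\mu$. Then $\mu_{j,s_j}\to\mu$ as well, by Lemma \ref{LMslow}. By Allard's compactness theorem \cite{Al}, $\mu$ is a stationary integral varifold. By \eqref{EQGB},
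\[
\limsup_j\int_{B_L}|A|^2d\mu_{j,s_j}\le C_x\qquad\text{for every }L.
\]
So $\mu$ has a generalised second fundamental form in $L^2(\mu)$, by Hutchinson's compactness theorem \cite{Hut1}.

Choose $r_j$ so that $\mu(B_1)<2\pi$. A tangent cone of $\mu$ at the origin is again a limit of dilations of $\mu_T$. After changing the sequence $r_j$, we may therefore assume that $\mu$ is a cone of density less than $2$. Its second fundamental form is homogeneous of degree $-1$ and square integrable, so it vanishes. Such a cone is a finite sum of planes \cite{Hut2}. Hence $\mu$ is zero or a single plane.

By Lemma \ref{LMallard}, for large $j$ the flow $f_j$ satisfies \eqref{EQflat} at time $s_j$, with $R=1$ and $x_0=0$. Theorem \ref{TMreg} bounds its curvature in $B_{1/8}\times[-\frac14c_2,0)$. So $x\notin\Sing$.
\end{proof}

Clearing out and pseudolocality together give a criterion for a singularity.

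\begin{prop}\label{PRpinch}
For each $a$ there is $m_0>0$ with the following property. Suppose that $x_+,x_-\in M_s$ lie in different components of $\R^N\setminus\Gamma$, where $\Gamma$ is a closed set disjoint from the balls $B_R(x_\pm)$. Suppose that $M_s$ is $a$-regular in both balls, and that
\[
m_R(x,s)\le m_0\qquad\text{for all }x\in\Gamma.
\]
Then $T\le s+R^4$ and $\mu_T(B_R(x_\pm))>0$.
\end{prop}

\begin{proof}
By Corollary \ref{CYpseudo} and \eqref{EQspeed}, there is $c=c(a)\le1$ such that for $t\le s+cR^4$, $t<T$, the points starting at $x_\pm$ remain in $B_{R/4}(x_\pm)$, and the curvature is bounded in $B_{R/2}(x_\pm)$.

Choose $m_0\le\eps_1$ with $Cm_0^2\le c$, where $C$ is the constant in Theorem \ref{TMclear}. If $t=s+cR^4$ were less than $T$, then $M_t$ would miss $\Gamma$ and have points in two components of its complement. This is impossible because $\Sigma$ is connected. So $T\le s+cR^4$. The curvature bound keeps a definite amount of area in each ball up to time $T$.
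\end{proof}

\begin{proof}[Proof of Theorem \ref{TMneck}]
Choose a point of $M$ farthest from the origin, and a segment leading radially outwards from it. At the far end of the segment place a round sphere $S$, centred on the same line and lying in the affine three-space spanned by the segment and the tangent plane of $M$. Remove small discs at the two ends of the segment. Insert a cylinder of radius $\eps$ around it, and smooth the junctions at scale $\eps$.

The result is $M^\eps$. It agrees with $M\cup S$ outside the $4\eps$-neighbourhood of the segment. It satisfies $|A|\le C/\eps$, and its area ratios are bounded independently of $\eps$. Hence there are $a$ and $R_0$, independent of $\eps$, such that $M^\eps$ is $a$-regular in every ball of radius $R\le R_0$ avoiding that neighbourhood. For suitable $a$ and $R_0$, these properties and the estimates below persist for all surfaces sufficiently close to $M^\eps$.

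Let $\Gamma$ be the hyperplane bisecting the segment, and let $R=K\eps$. On $\Gamma$ we have
\[
m_R(x,0)\le C/K+o(1)\qquad\text{as }\eps\to0.
\]
Fix $K$ large, and fix points $x_+$ on $M$ and $x_-$ on $S$ away from the segment. Proposition \ref{PRpinch} gives $T\le K^4\eps^4$. The lifespan theorem of \cite{BWW} gives $T\ge c\eps^4$.

Now apply Corollary \ref{CYpseudo} on balls of radius $K'\eps$, where $cK'^4\ge K^4$. It bounds the curvature up to time $T$ outside the $C\eps$-neighbourhood of the segment. On balls of fixed radius, the same corollary shows that away from the segment the surface moves by $O(\eps^4)$ in $C^1$. Since the total area is nonincreasing, the last assertion follows.
\end{proof}

For the convex surfaces we must first show that a neck forms. Use cylindrical coordinates $(r,\phi,z)$ on $\R^3$, and put
\[
\tau=1-4t,\qquad\bar w(z,t)=\tau+\delta\big(90(1-\tau)z^2-z^6\big).
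\]
Then $\bar w_t=-4-\bar w_{zzzz}$, and $S_\delta$ is the surface $r^4=\bar w(z,0)$. For a function $v(z,\phi)$ at time $t$, define the pointwise scale-invariant norm
\[
|v|_k=\sum_{i+j\le k}\tau^{i/4-1}|\partial_z^i\partial_\phi^jv|.
\]

\begin{prop}\label{PRcyl}
Fix $\lambda\in(0,1)$. For every sufficiently small $\delta$ there is a $C^\infty$ neighbourhood of $S_\delta$ such that each Chen flow starting in it satisfies one of the following.
\begin{enumerate}
\item[(a)] The curvature in the slab $\{|z|\le1\}$ stays bounded as $t\to T$, and $M_T$ meets $\{z=0\}$.
\item[(b)] There is a time $t_*<T$ with $\frac12\lambda\delta\le\tau\le\lambda\delta$, at which the part of the surface in $\{|z|\le1\}$ is a single graph $r^4=w(z,\phi)$ with $|w-\bar w|_{25}\le\delta^{1/10}$.
\end{enumerate}
\end{prop}

The proof is given in the Appendix.

\begin{proof}[Proof of Theorem \ref{TMconvex}]
In case (a) the limit $M_T$ contains a smooth piece of surface, so $\mu_T\ne0$.

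In case (b) take $R=\delta^{1/4}/100$ and $\Gamma=\{z=0\}$. Choose $x_\pm\in M_{t_*}$ at heights $z=\pm\frac12$. We may assume that the initial area is at most $C\delta^{-1/6}$. So the surface outside $\{|z|\le1\}$ contributes $o(1)$, as $\delta\to0$, to $m_R$ at $x_\pm$ and on $\Gamma$.

After dilation by $\delta^{-1/4}$, the surface near $x_\pm$ is $o(1)$-close in $C^{25}$ to a round cylinder of radius between $22^{1/4}$ and $24^{1/4}$. Hence $M_{t_*}$ is $a$-regular in $B_R(x_\pm)$, with $a$ independent of $\lambda$.

On $\{|z|\le1\}$ we have $w\le2\lambda\delta+90\delta z^2$, and the area element is at most $2w^{1/4}dz\,d\phi$. Therefore, for $x\in\Gamma$,
\[
m_R(x,t_*)\le CR^{-2}\int_\R e^{-|z|/R}\,\delta^{1/4}\big(\lambda^{1/4}+|z|^{1/2}\big)dz+o(1)\le C\lambda^{1/4}+o(1),
\]
where $C$ is absolute. Choose first $\lambda$ and then $\delta$ so small that this is less than $m_0$. Proposition \ref{PRpinch} gives $\mu_T\neq0$.

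Finally, adding a small positive multiple of $|x|^2$ to the defining function of $S_\delta$ produces uniformly convex surfaces in the given neighbourhood.
\end{proof}

\appendix

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{PRcyl}]
Constants may depend on $\lambda$, and $\tau$ ranges over $[\frac12\lambda\delta,1]$.

\emph{Step 1: the equation.} Let $h$ be the scalar mean curvature, positive on cylinders. The outward normal speed is $\Delta h-|A|^2h$. On a graph $r=r(z,\phi,t)$, up to terms at least quadratic in the derivatives of $r$,
\[
h=\frac1r-r_{zz}-\frac{r_{\phi\phi}}{r^2},\qquad|A|^2=\frac1{r^2}-\frac{2r_{\phi\phi}}{r^3},
\]
and therefore
\[
r_t=-\frac1{r^3}-r_{zzzz}-\frac{2r_{zz\phi\phi}}{r^2}-\frac{r_{\phi\phi\phi\phi}-2r_{\phi\phi}}{r^4}.
\]
The terms in $r_{zz}$ have cancelled. With $w=r^4$ and $v=w-\bar w$, the exact equation takes the form
\begin{equation}\label{EQv}
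v_t=-v_{zzzz}-2(w^{-1/2}v_{z\phi})_{z\phi}-(w^{-1}v_{\phi\phi})_{\phi\phi}+2(w^{-1}v_\phi)_\phi+\mathcal N.
\end{equation}
By scale invariance, $\mathcal N$ is a smooth function of the quantities $w^{i/4-1}\partial_z^i\partial_\phi^jw$ with $1\le i+j\le4$. It vanishes to second order at zero.

Put $Z(\tau)=1+\frac14(\tau/\delta)^{1/6}$ and $\beta=\delta\tau^{-3/4}(1+|z|)^5$. On $|z|\le Z(\tau)$,
\begin{equation}\label{EQbar}
\tfrac12\tau\le\bar w\le C\tau,\qquad\sum_{i\ge1}\tau^{i/4-1}|\partial_z^i\bar w|\le C\beta\le C\delta^{1/6}.
\end{equation}
The upper bounds follow from $1+|z|\le C(\tau/\delta)^{1/6}$. For the lower bound there are three cases. If $|z|>2$, then $\delta z^6\le\tau/64$. If $|z|\le2$ and $\tau\le\frac12$, then $z^6\le90(1-\tau)z^2$. If $|z|\le2$ and $\tau\ge\frac12$, then $\delta z^6\le\tau/2$ for small $\delta$.

\emph{Step 2: the induction.} Let $b\in(0,\frac12)$ be a small number, to be fixed independently of $\delta$. Put $\tau_k=(1-b)^k$, and let $t_k$ be the corresponding times. We stop at the first $k$ with $\tau_k\le\lambda\delta$. The induction hypothesis is:
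\begin{equation}\label{EQind}
\parbox{0.8\textwidth}{$t_k<T$, and the part of $M_{t_k}$ in $\{|z|\le Z(\tau_k)\}$ is a single graph $r^4=w$ with $|v|_{25}\le\delta^{1/10}$.}
\end{equation}
Choose the neighbourhood of $S_\delta$ so that the initial area is at most $C\delta^{-1/6}$, and so that \eqref{EQind} holds for $k=0$ with the stronger bound $|v|_{25}\le\delta^3$. At the last index, \eqref{EQind} is alternative (b).

Suppose that \eqref{EQind} holds up to index $k$. Put
\[
d_k=\tfrac13\big(Z(\tau_k)-Z(\tau_{k+1})\big),\qquad\hat Z_k=Z(\tau_k)-2d_k.
\]
Then
\begin{equation}\label{EQroom}
d_k\ge cb\,\delta^{-1/6}\tau_k^{1/4}.
\end{equation}
Let $R=\tau_k^{1/4}/100$. We claim that $M_{t_k}$ is $a$-regular in $B_R(x)$ for every $x$ with $|x_3|\le Z(\tau_k)-d_k$, where $a$ depends only on $\lambda$. The graph is close to a cylinder at scale $R$, by \eqref{EQbar} and \eqref{EQind}. The rest of the surface contributes at most $CR^{-2}e^{-d_k/R}\delta^{-1/6}=o(1)$ to $m_R$. This proves the claim.

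For small $b$, Corollary \ref{CYpseudo} therefore applies in this slab for $t_k\le t\le t_{k+1}$, $t<T$. By \eqref{EQspeed}, during this time points move by at most $Cb\tau_k^{1/4}$, and tangent planes turn by at most $Cb$. In particular, no other part of the surface can reach $\{|z|\le\hat Z_k\}$. There the surface remains a single graph, and for small $\delta$
\begin{equation}\label{EQcrude}
|v|_0\le Cb,\qquad|v|_{19}\le C,
\end{equation}
with $C$ independent of $b$. If $T\le t_{k+1}$, then (a) holds, because $\hat Z_k>1$. Assume from now on that $t_{k+1}<T$. The corollary also gives $|v|_l\le C(l,b)$ at time $t_{k+1}$ on $\{|z|\le\hat Z_k\}$, for every $l$.

\emph{Step 3: the nonlinear term.} Let $I$ be a $z$-interval of length comparable to $\tau^{1/4}$ on which \eqref{EQcrude} holds, and put
\[
q(I)=\tau^{-9/8}\vn v_{L^2(I\times S^1)}\le Cb.
\]
After scaling $z$ by $\tau^{1/4}$, the Gagliardo--Nirenberg inequality in two variables and \eqref{EQcrude} give $|v|_4\le Cq(I)^{3/4}$ on $I$. Hence, on $I$,
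\begin{equation}\label{EQN}
|\mathcal N|\le C(\beta+|v|_4)^2\le C\beta^2+Cb^{1/2}q(I).
\end{equation}

\emph{Step 4: the weighted estimate.} Fix $z_0$ with $|z_0|\le Z(\tau_{k+1})$. Put
\[
\ell=\delta^{-1/100}\tau^{1/4},\qquad\chi=\operatorname{sech}\frac{z-z_0}\ell.
\]
Then $\chi_t\le0$, $|\chi_z|\le\chi/\ell$ and $|\chi_{zz}|\le\chi/\ell^2$. For $t\in[t_j,t_{j+1}]$ with $j\le k$, let
\[
X^2=\delta^4+\int_{|z|\le\hat Z_j}\int_{S^1}\chi v^2\,d\phi\,dz.
\]
The numbers $\hat Z_j$ decrease, so $X$ does not increase when $j$ changes.

Multiply \eqref{EQv} by $\chi v$ and integrate by parts. Since $\hat Z_j-|z_0|\ge d_j$, the bounds \eqref{EQroom} and \eqref{EQcrude} show that all boundary terms are smaller than any power of $\delta$. We estimate the remaining terms in turn.

The term $-v_{zzzz}$ contributes
\[
-\int(\chi v)_{zz}v_{zz}\le-\frac12\int\chi v_{zz}^2+C\ell^{-2}\int\chi v_z^2+C\ell^{-4}\int\chi v^2.
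\]
After one more integration by parts in the middle term, this is at most $C\ell^{-4}X^2$.

The three angular terms contribute
\[
-2\int w^{-1/2}v_{z\phi}\big(\chi v_{z\phi}+\chi_zv_\phi\big)-\int\chi w^{-1}\big(v_{\phi\phi}^2+2v_\phi^2\big)\le\int\chi\big(\tfrac12\ell^{-2}w^{-1/2}-2w^{-1}\big)v_\phi^2\le0,
\]
because $\ell^4\ge w$.

For the term $\mathcal N$, divide $[-\hat Z_j,\hat Z_j]$ into intervals $I$ as in Step 3. The weight $\chi$ is comparable to a constant on each of them. So \eqref{EQN} gives
\[
\vn{\chi^{1/2}\mathcal N}_{L^2}\le CY+Cb^{1/2}\tau^{-1}X,\qquad\text{where}\quad Y=\vn{\chi^{1/2}\beta^2}_{L^2(\R\times S^1)}.
\]

Altogether,
\begin{equation}\label{EQX}
X'\le C\big(\delta^{1/25}+b^{1/2}\big)\tau^{-1}X+CY+\delta^2,\qquad X(0)\le C\delta^2,
\end{equation}
with $C$ independent of $b$. Since $1+|z_0|+\ell\le C\delta^{-1/100}(\tau_{k+1}/\delta)^{1/6}$, we have
\[
Y\le C\delta^2\tau^{-3/2}(1+|z_0|+\ell)^{10}\ell^{1/2}\le C\delta^{\frac13-\frac{21}{200}}\,\tau_{k+1}^{5/3}\,\tau^{-11/8}.
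\]
Hence
\[
\int_0^{t_{k+1}}Y\,dt\le C\delta^{11/50}\tau_{k+1}^{9/8}.
\]
Now fix $b$ so small that the Gr\"onwall factor in \eqref{EQX}, which is $\tau_{k+1}^{-C(\delta^{1/25}+b^{1/2})}$, is at most $C\delta^{-1/50}$ for small $\delta$. Since $\tau_{k+1}\ge\frac12\lambda\delta$, we conclude that
\[
X(t_{k+1})\le C\delta^{1/5}\tau_{k+1}^{9/8}.
\]

Thus $q(I)\le C\delta^{1/5}$ at time $t_{k+1}$, on an interval $I$ centred at $z_0$. Interpolating with the bounds $|v|_l\le C(l,b)$, for $l$ large, gives
\[
|v|_{25}\le C(b)\,q(I)^{3/4}\le C(b)\,\delta^{3/20}\le\delta^{1/10}\qquad\text{at }z_0,
\]
once $\delta$ is small. All constants are independent of $k$ and $z_0$. So \eqref{EQind} holds at index $k+1$, and the induction is complete.
\end{proof}

\end{document}
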